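\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sym}{(\RR^{n\times n}_{sym})^g}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Curvature and degree]{A Short Proof that Curvature Bounds
the Degree of a Non-commutative Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dym, Helton and McCullough proved that a symmetric non-commutative
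polynomial $p$ which defines its zero set $\cV(p)$ with minimum degree
satisfies
$$\deg p\ \le\ 2C_\pm(\cV(p))+2,$$
where $C_\pm$ is the signature of the curvature. We prove all parts of
their theorem by a short argument that uses only linear algebra and
Fekete's lemma.

The main observation is that the equation of the tangent plane can be
solved for a variable which does not occur in the Hessian. This makes
the relaxed Hessian of the original proof unnecessary. The structure
theory of the middle matrix, which that proof quotes from earlier work,
is replaced by two brief lemmas on the Hankel matrix of the
coefficients of $p$.
\end{abstract}

\maketitle

\section{Introduction}

The curvature of a hypersurface $p=0$ in $\RR^g$ is measured by the
Hessian of $p$ restricted to the tangent plane. The signature of this
form says little about the degree of $p$: the surfaces
$x_1^{2k}+\cdots+x_g^{2k}=1$ bound convex bodies for every $k$. When
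the variables range over symmetric matrices of all sizes, the situation
is rigid. Dym, Helton and McCullough \cite{DHM11} attached two numbers
$C_\pm$ to the zero set, which count positive and negative directions
per unit of matrix size. They showed, under an irreducibility
hypothesis, that $\deg p\le 2C_\pm+2$.

This paper gives a short, self-contained proof of their result, stated
below as Theorem \ref{thm:main}. The introduction fixes notation,
compares the argument with earlier ones, and gives the precise
statements.

\subsection{NC polynomials}
An {\bf nc polynomial} is a finite real linear combination
$p=\sum p_w w$ of words in non-commuting letters $x_1,\dots,x_g$. We
write $|w|$ for the length of $w$ and $w^T$ for its reversal, and set
$p_w=0$ for the words that do not occur. The polynomial is
{\bf symmetric} if $p_{w^T}=p_w$ for all $w$.

Polynomials are evaluated on tuples $X\in\Sym$ of real symmetric
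matrices, the empty word giving $I_n$. Thus $w^T(X)=w(X)^T$. For
$H\in\Sym$, the first and second derivatives of $t\mapsto p(X+tH)$ at
$0$ are denoted $p'(X)[H]$ and $p''(X)[H]$.

A symmetric $p$ is {\bf convex} if
$p(tX+(1-t)Y)\preceq tp(X)+(1-t)p(Y)$ for $0\le t\le1$ and all tuples
$X,Y$ of a common size. It is {\bf concave} if $-p$ is convex. By the
second derivative test for $t\mapsto\langle p(X+tH)v,v\rangle$,
\begin{equation}\label{eq:convex}
p\text{ is convex}\iff
\langle p''(X)[H]v,v\rangle\ge0\ \text{ for all } n,X,H,v.
\end{equation}

\subsection{Previous results}\label{subsec:previous}
Convex nc polynomials have degree at most two, by a theorem of Helton
and McCullough \cite{HM04}. It was extended in \cite{DHM07} to a bound
on the degree in terms of the number of negative, or positive, squares
in the Hessian. Both papers write the Hessian as a middle matrix
flanked by a border vector, as in \cite{CHSY03}, and so do we.

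The proof in \cite{DHM11} has three main ingredients.
\begin{enumerate}
\item The restriction to the tangent plane is traded for two penalty
terms. The resulting \emph{relaxed Hessian}, from \cite{DGHM09},
depends on a small and a large parameter. Perturbation arguments
compare its signature with that of the curvature and with that of its
own middle matrix.
\item The middle matrix is polynomially congruent to a constant matrix
whose inertia bounds the degree. These facts are quoted from
\cite{DHM07}. An extension of the congruence that includes one of the
penalty terms \cite{DGHM09} is needed as well.
\item The CHSY Lemma, quoted from \cite{CHSY03}, shows that border
vectors fill a subspace of small codimension.
\end{enumerate}
The case of positive curvature is surveyed in \cite[Section 6]{HKM13}.
A related problem with parameters is treated in \cite{DHM15}, again by
way of the congruence and the CHSY Lemma. We know of no other proof for
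arbitrary signature.

Here (1) is dropped altogether. A word of top degree in $p$ singles out
an entry of the border vector which is absent from the Hessian and has
a nonzero scalar coefficient in the first derivative. The tangent
equation determines that entry and leaves the others free. The special
role of the top degree terms is foreshadowed by the middle matrix of
the modified Hessian in \cite{DGHM09} and by the majorization
hypothesis of \cite{DHM15}.

Of (2) we keep only two consequences, Lemmas \ref{lem:inertia} and
\ref{lem:degree}. Their statements are due to \cite{DHM07}, and each is
proved here in a paragraph. The triangular factorization in the first
also underlies the congruence, which is obtained from it by taking a
polynomial square root (see \cite[Section 6]{HHLM08}); we use only its
rank. The second exploits the anti-triangular shape of the middle
matrix, as \cite{DHM07} does, but looks at a single word. We describe
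the constant matrix as a Hankel matrix of coefficients, an object
familiar from realization theory and from work on matrix convex
functions \cite{PT19}. Finally, the part of (3) that is needed is the
standard formula for a symmetric solution of $HU=Y$ (see \cite{KM76}),
which we verify on the spot.

\subsection{Some basic definitions}
Apart from the Hankel matrix, the following notions are those of
\cite{DHM11}. Throughout, $p$ is a symmetric nc polynomial of degree
$d$.

\subsubsection{Varieties, tangent planes and curvature}
A {\bf pair} of size $n$ is an element $(X,v)$ of $\Sym\times\RR^n$.
The {\bf variety} $\cV(p)$ consists of the pairs, of all sizes, with
$p(X)v=0$. For any pair put
$$\cT(X,v)=\{H\in\Sym:\ p'(X)[H]v=0\}.$$
On $\cV(p)$ this is the {\bf clamped tangent plane}. The pair is a
{\bf full rank point} if $H\mapsto p'(X)[H]v$ maps onto $\RR^n$.

If $Q$ is a quadratic form and $E$ is a subspace of its domain, let
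$\ind_\pm(Q,E)$ be the largest dimension of a subspace of $E$ on which
$\pm Q$ is positive definite. Set
$$
c^n_\pm(X,v;p)=
\ind_\pm\bigl(H\mapsto\langle p''(X)[H]v,v\rangle,\ \cT(X,v)\bigr).
$$
The variety has {\bf positive curvature} at $(X,v)$ if
$c_+^n(X,v;p)=0$.

\subsubsection{Direct sums and irreducibility}
For a set $\cS$ of pairs, $\cS_n$ denotes its members of size $n$. The
set {\bf respects direct sums} if it contains $(X\oplus Y,v\oplus u)$
whenever it contains $(X,v)$ and $(Y,u)$.

Call $\cS$ {\bf separating} if no nonzero nc polynomial $q$ of degree
less than $d$, symmetric or not, satisfies $q(X)v=0$ for all
$(X,v)\in\cS$. To say that $p$ is a {\bf minimum degree defining
polynomial} for $\cS$ (``$0$-minimum'' in \cite{DHM11}) is to say that
$\cS$ is a nonempty separating subset of $\cV(p)$.

\subsubsection{The Hankel matrix}
Let $\cW$ be the set of words $\gamma$ with $1\le|\gamma|\le d$. The
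{\bf Hankel matrix} of $p$ is the real symmetric matrix
$$P=\bigl[\,p_{\alpha^T\gamma}\,\bigr]_{\alpha,\gamma\in\cW}.$$
For a symmetric matrix $A$, the numbers of positive and negative
eigenvalues, counted with multiplicity, are written $\mu_\pm(A)$.

\subsection{Results}
We first state the case of positive curvature, and then the theorem
from which it follows. They are Corollary 1.3 and Theorem 1.4 of
\cite{DHM11}.

\begin{cor}\label{cor:main}
Let $q_1,\dots,q_k$ be symmetric nc polynomials, and let $\cS$ be the
set of full rank points $(X,v)\in\cV(p)$ with $q_i(X)\succ0$ for all
$i$. Suppose that $\cS_1\neq\emptyset$, that $\cV(p)$ has positive
curvature throughout $\cS$, and that $p$ is a minimum degree defining
polynomial for $\cS$. Then $p$ is concave and $\deg p\le2$.
\end{cor}

\begin{theorem}\label{thm:main}
Let $p$ be a symmetric nc polynomial. Suppose that $\cS\subseteq\cV(p)$
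respects direct sums and that $\cS_1\ne\emptyset$.
\begin{itemize}
\item[(A)] \textup{(i)} The following limits exist:
\begin{equation}\label{eq:limit}
C_\pm(\cS)=\lim_{n\to\infty}\ \sup_{(X,v)\in\cS_n}
\frac{c^n_\pm(X,v;p)}{n}.
\end{equation}
\textup{(ii)} If $p$ is a minimum degree defining polynomial for $\cS$,
then $C_\pm(\cS)=\mu_\pm(P)$ and
$$\deg p\le 2C_\pm(\cS)+2.$$
\item[(B)] In the situation of \textup{(ii)}, if $C_-(\cS)=0$ (resp.,
$C_+(\cS)=0$), then $p$ is convex (resp., concave) of degree at most
two.
\item[(C)] If $p$ is convex (resp., concave), then $\deg p\le2$, and
$c^n_-(X,v;p)=0$ (resp., $c^n_+(X,v;p)=0$) for every pair $(X,v)$.
\item[(D)] In the situation of \textup{(ii)}, if $\cS'$ is a second set
satisfying the same hypotheses as $\cS$, then $C_\pm(\cS')=C_\pm(\cS)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:reading}
The printed statement in \cite{DHM11} has ``degree $2$'' in (B). It
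also leaves implicit that (B) and (D) assume minimum degree for $\cS$,
and that $\cS'$ respects direct sums. The formulation above is the one
proved there, and Example \ref{ex:hyp} shows that each of these
readings is forced.
\end{remark}

The theorem is trivial for constant $p$. {\bf From now on $d\ge1$, and
$w$ is a fixed word with $|w|=d$ and $p_w\ne0$.}

\subsection{Reader's guide}
Section \ref{sec:examples} contains examples, none of which is needed
for the proof. Section \ref{sec:sums} turns the minimum degree
hypothesis into linear independence at a single pair. Section
\ref{sec:middle} relates the middle matrix to $P$, and $P$ to the
degree. Section \ref{sec:tangent} proves the main estimate,
$c^n_\pm=n\mu_\pm(P)+O(1)$ at such pairs. The theorem is deduced in
Section \ref{sec:proof}.

\section{Examples}\label{sec:examples}

The mechanism of the proof is already visible for a cubic.

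\begin{example}
Let $g=1$ and $p=x^3$, and put $y_k=HX^{k-1}v$ for $k=1,2,3$. Then
\begin{align*}
p'(X)[H]v&=X^2y_1+Xy_2+y_3,\\
\tfrac12\langle p''(X)[H]v,v\rangle
&=\langle Xy_1,y_1\rangle+2\langle y_1,y_2\rangle .
\end{align*}
The tangent equation fixes $y_3$, which the Hessian does not involve.
The matrix of the Hessian in the variables $y_k$ is
$$
\begin{bmatrix}X&I&0\\I&0&0\\0&0&0\end{bmatrix}
=\begin{bmatrix}0&I&0\\I&0&0\\0&0&0\end{bmatrix}
\begin{bmatrix}I&0&0\\X&I&0\\X^2&X&I\end{bmatrix}.
$$
The first factor is $P\otimes I_n$ and the second is invertible. So the
rank, and with it the inertia, does not depend on $X$.
\end{example}

\begin{example}\label{ex:hyp}
The polynomial $p=x$ is a minimum degree defining polynomial for
$\cV(p)$, and $C_\pm(\cV(p))=0$. Hence degree one can occur in (B).

For any $p$, the set $\mathcal N$ of all pairs $(X,0)$ lies in
$\cV(p)$, respects direct sums, and has $C_\pm(\mathcal N)=0$. Hence
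(B) and (D) need minimum degree for $\cS$.

For $p=x^2-1$, the set $\cS'=\mathcal N\cup\{(1,1),(-1,1)\}$ is
separating and the limits \eqref{eq:limit} for it vanish, whereas
$C_+(\cV(p))=\mu_+(P)=1$. Hence (D) needs $\cS'$ to respect direct
sums.
\end{example}

\section{Direct sums}\label{sec:sums}

Call a pair $(X,v)$ {\bf independent} if the vectors $c(X)v$, as $c$
runs over the words of length less than $d$, are linearly independent.
The next lemma is a form of a principle from \cite{CHSY03} that appears
as \cite[Lemma 4.1]{DHM11}.

\begin{lemma}\label{lem:indep}
If a separating set $\cS$ respects direct sums and $\cS_1\ne\emptyset$,
then $\cS_n$ contains an independent pair for all large $n$.
\end{lemma}

\begin{proof}
Let $K(X,v)$ be the finite dimensional space of polynomials $q$ of
degree less than $d$ with $q(X)v=0$. Then
$$K(X\oplus Y,v\oplus u)=K(X,v)\cap K(Y,u).$$
Choose $(X,v)\in\cS$ with $\dim K(X,v)$ least. The identity forces
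$K(X,v)\subseteq K(Y,u)$ for every $(Y,u)\in\cS$. As $\cS$ is
separating, $K(X,v)=0$; that is, $(X,v)$ is independent. By the same
identity it stays independent when copies of a pair from $\cS_1$ are
added.
\end{proof}

For part (C) we need the following well known fact.

\begin{lemma}\label{lem:all}
The set of all pairs is separating.
\end{lemma}

\begin{proof}
Let $q\ne0$ have degree $k$, and let $u=x_{i_k}\cdots x_{i_1}$ have
$q_u\ne0$. On $\RR^{k+1}$, with standard basis $e_0,\dots,e_k$, put
$$X_j=\sum_{t:\ i_t=j}\bigl(e_te_{t-1}^T+e_{t-1}e_t^T\bigr).$$
Each letter moves the index by one, so $u$ is the only word of length
at most $k$ that leads from $e_0$ to $e_k$. Thus
$\langle q(X)e_0,e_k\rangle=q_u\ne0$.
\end{proof}

\section{The middle matrix and the Hankel matrix}\label{sec:middle}

Fix a pair $(X,v)$ of size $n$. Let $\Omega$ be the space of families
$y=(y_\gamma)_{\gamma\in\cW}$ of vectors in $\RR^n$. Each word in $\cW$
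has the form $x_jc$ with $|c|<d$, and the {\bf border vector}
$V(H)\in\Omega$ of $H\in\Sym$ is defined by
$$V(H)_{x_jc}=H_j\,c(X)v .$$
Define a linear map $\Lambda:\Omega\to\RR^n$, and the
{\bf middle matrix} $Z(X)$ acting on $\Omega$, by
\begin{equation}\label{eq:LZ}
\Lambda y=\sum_{\gamma\in\cW}\sum_b p_{b\gamma}\,b(X)y_\gamma,
\qquad
Z(X)_{\alpha\gamma}=\sum_b p_{\alpha^Tb\gamma}\,b(X).
\end{equation}
Here $b$ runs over all words, the empty one included. The matrix $Z(X)$
is symmetric because $p$ is.

Differentiation replaces one letter, or two letters, of each word by
the corresponding entries of $H$:
\begin{align*}
p'(X)[H]&=\sum_{b,j,c} p_{bx_jc}\ b(X)H_jc(X),\\
p''(X)[H]&=2\sum_{a,i,b,j,c} p_{a^Tx_ibx_jc}\ a(X)^TH_i\,b(X)\,H_jc(X).
\end{align*}
With $\alpha=x_ia$ and $\gamma=x_jc$ this gives
\begin{equation}\label{eq:rep}
p'(X)[H]v=\Lambda V(H),\qquad
\langle p''(X)[H]v,v\rangle=2\langle Z(X)V(H),V(H)\rangle .
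\end{equation}

\begin{lemma}\label{lem:inertia}
For every $X\in\Sym$ we have $\mu_\pm(Z(X))=n\mu_\pm(P)$.
\end{lemma}

\begin{proof}
Let $T(X)$ be the block matrix indexed by $\cW$ whose $(\beta,\gamma)$
block is $b(X)$ if $\beta=b\gamma$, and is $0$ if $\gamma$ is not a
suffix of $\beta$. By \eqref{eq:LZ},
$$Z(X)=(P\otimes I_n)\,T(X).$$
If $\cW$ is ordered by length, $T(X)$ is lower triangular with identity
diagonal. So $\mu_+(Z(X))+\mu_-(Z(X))=n\rank P$ for every $X$. Neither
summand can drop under a small change of $X$, since nonzero eigenvalues
keep their signs. Hence both are locally constant, and therefore
constant, on $\Sym$. Finally, $Z(0)=P\otimes I_n$.
\end{proof}

\begin{lemma}\label{lem:degree}
The degree satisfies $d\le2\mu_\pm(P)+2$.
\end{lemma}

\begin{proof}
For each integer $k$ with $d/2<k<d$, write $w=\alpha_k^T\gamma_k$ with
$|\gamma_k|=k$. Let $E\subseteq\RR^{\cW}$ be spanned by the coordinate
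vectors $e_{\gamma_k}$, so that $\dim E\ge(d-2)/2$. Take a nonzero
$\xi=\sum\xi_ke_{\gamma_k}$ in $E$, and let $l$ be the least index with
$\xi_l\ne0$. Since $p$ has no words longer than $d$,
$$
\langle P\xi,\xi\rangle
=\sum_{j,k}\xi_j\xi_k\,p_{\gamma_j^T\gamma_k}=0,
\qquad
(P\xi)_{\alpha_l}=\sum_{k\ge l}\xi_k\,p_{\alpha_l^T\gamma_k}
=\xi_l\,p_w\ne0 .
$$
A vector with $\langle P\xi,\xi\rangle=0$ and $P\xi\ne0$ has nonzero
components in both the positive and the negative spectral subspace of
$P$. So $E$ projects injectively into each of them, and
$\mu_\pm(P)\ge\dim E$.
\end{proof}

\section{Curvature: the Hessian on the tangent plane}
\label{sec:tangent}

We use two elementary properties of the index of a quadratic form $Q$.
\begin{itemize}
\item[(a)] If $\varphi$ is linear, then
$\ind_\pm(Q\circ\varphi,E)=\ind_\pm(Q,\varphi(E))$. Indeed, $\varphi$
is injective on any subspace where $Q\circ\varphi$ is definite, and any
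subspace of $\varphi(E)$ is the isomorphic image of a subspace of $E$.
\item[(b)] Passing to a subspace of codimension at most $k$ cannot
raise $\ind_\pm$, and lowers it by at most $k$. To see the latter,
intersect a definite subspace with the given one.
\end{itemize}

Let $m=1+g+\cdots+g^{d-1}$ be the number of words of length less than
$d$, and put $\kappa=gm(m-1)/2$. Note that $\kappa$ does not depend on
$n$. The following estimate is the heart of the theorem; in
\cite[Lemma 7.2]{DHM11} it is reached through ingredients (1)--(3) of
Subsection \ref{subsec:previous}.

\begin{proposition}\label{prop:key}
Every pair $(X,v)$ of size $n$ satisfies
$c^n_\pm(X,v;p)\le n\mu_\pm(P)$. If the pair is independent, then also
$$c^n_\pm(X,v;p)\ge n\mu_\pm(P)-\kappa .$$
\end{proposition}

\begin{proof}
Put $Q(y)=\langle Z(X)y,y\rangle$, and let $\cR\subseteq\Omega$ be the
range of $V$. By \eqref{eq:rep}, $V$ maps $\cT(X,v)$ onto
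$\cR\cap\ker\Lambda$. So, by \eqref{eq:rep} and (a),
\begin{equation}\label{eq:c}
c^n_\pm(X,v;p)=\ind_\pm(Q,\ \cR\cap\ker\Lambda).
\end{equation}

\emph{The tangent equation does not change the index.} Let $\Omega_w$
consist of the $y\in\Omega$ that vanish outside the entry $w$. Since
$|w|=d$, formulas \eqref{eq:LZ} give
$$Z(X)y=0\quad\text{and}\quad\Lambda y=p_wy_w
\qquad\text{for } y\in\Omega_w.$$
As $p_w\ne0$, the second equation shows that
$\Omega=\ker\Lambda\oplus\Omega_w$. The first shows that
$Q\circ\pi=Q$, where $\pi$ is the projection onto $\ker\Lambda$ along
$\Omega_w$. By (a) and Lemma \ref{lem:inertia},
\begin{equation}\label{eq:ker}
\ind_\pm(Q,\ker\Lambda)=\ind_\pm(Q,\Omega)=n\mu_\pm(P).
\end{equation}
The upper bound follows from \eqref{eq:c} and \eqref{eq:ker}.

\emph{At an independent pair, $\cR$ has codimension at most $\kappa$.}
The $n\times m$ matrix $U$ with columns $c(X)v$, $|c|<d$, has a left
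inverse $L$. Given $y\in\Omega$, let $Y_j$ be the $n\times m$ matrix
with columns $y_{x_jc}$. Then $y=V(H)$ means that $H_jU=Y_j$ for all
$j$. Suppose that the $g$ matrices $U^TY_j$ are symmetric; this amounts
to $\kappa$ linear conditions on $y$. Then
$$H_j=Y_jL+L^TY_j^T-L^T(U^TY_j)L$$
is symmetric, and $H_jU=Y_j+L^T(Y_j^TU-U^TY_j)=Y_j$. So $y\in\cR$.

Consequently $\cR\cap\ker\Lambda$ has codimension at most $\kappa$ in
$\ker\Lambda$. The lower bound follows from \eqref{eq:c},
\eqref{eq:ker} and (b).
\end{proof}

\section{Proof of Theorem \ref{thm:main} and related results}
\label{sec:proof}

\subsection{Proof of (A)}\label{subsec:A}
This subsection does not use the inclusion $\cS\subseteq\cV(p)$.

Fix a sign. Every $\cS_n$ is nonempty, because $\cS_1$ is. Let $b_n$ be
the maximum of $c^n_\pm(X,v;p)$ over $\cS_n$. By Proposition
\ref{prop:key}, $b_n\le n\mu_\pm(P)$.

If $H\in\cT(X,v)$ and $H'\in\cT(Y,u)$, then
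$H\oplus H'\in\cT(X\oplus Y,v\oplus u)$, and the value of the Hessian
form there is the sum of its values at $H$ and $H'$. The direct sum of
two subspaces that are definite of the same sign is therefore definite,
and $b_{n+k}\ge b_n+b_k$. Fekete's lemma \cite{Fe23} states that
$b_n/n\to\sup_k b_k/k$ for any real sequence with this property. The
supremum here is finite, and (i) follows.

Now suppose that $\cS$ is separating. By Lemma \ref{lem:indep} and
Proposition \ref{prop:key}, $b_n\ge n\mu_\pm(P)-\kappa$ for all large
$n$. Hence
\begin{equation}\label{eq:Cmu}
C_\pm(\cS)=\mu_\pm(P),
\end{equation}
and Lemma \ref{lem:degree} completes the proof of (ii). \qed

\subsection{Proof of (B)--(D) and Corollary \ref{cor:main}}
The concave cases follow from the convex ones on replacing $p$ by $-p$.

(B) If $C_-(\cS)=0$, then $d\le2$ and $\mu_-(P)=0$ by (A). By Lemma
\ref{lem:inertia}, $Z(X)\succeq0$ for every $X$. So $p$ is convex, by
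\eqref{eq:rep} and \eqref{eq:convex}.

(C) If $p$ is convex, then $c^n_-(X,v;p)=0$ for every pair, by
\eqref{eq:convex}. By Lemma \ref{lem:all}, formula \eqref{eq:Cmu}
applies to the set of all pairs, and gives $\mu_-(P)=0$. So $d\le2$ by
Lemma \ref{lem:degree}.

(D) The right side of \eqref{eq:Cmu} does not depend on $\cS$. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
The conditions $p(X)v=0$ and $q_i(X)\succ0$ pass to direct sums. So
does full rank, as one sees by taking $H$ block diagonal. Thus $\cS$
respects direct sums. Positive curvature gives $C_+(\cS)=0$, and (B)
applies.
\end{proof}

\subsection{Two related results}
The same estimate yields two further theorems from the literature.

First, a single pair determines the signature \cite[Theorem 7.4]{DHM11}.
If $(X,v)$ is independent and has size $n>\kappa$, then by Proposition
\ref{prop:key} the number $c^n_\pm(X,v;p)/n$ lies in the interval
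$(\mu_\pm(P)-1,\mu_\pm(P)]$. So for every $\cS$ as in (A)(ii),
$$C_\pm(\cS)=\bigl\lceil c^n_\pm(X,v;p)/n\bigr\rceil .$$

Second, the degree bound of \cite{DHM07} is now a consequence of the
argument and no longer an input to it. Suppose that
$$
p''(x)[h]=\sum_{j=1}^{\sigma_+}(f_j^+)^Tf_j^+
-\sum_{j=1}^{\sigma_-}(f_j^-)^Tf_j^-,
$$
where the nc polynomials $f_j^\pm(x)[h]$ are linear in $h$. The map
$H\mapsto(f_j^\pm(X)[H]v)_j\in\RR^{n\sigma_\pm}$ is injective on any
subspace where $\pm\langle p''(X)[H]v,v\rangle$ is positive definite.
Thus $c^n_\pm(X,v;p)\le n\sigma_\pm$ for every pair. Formula
\eqref{eq:Cmu} for the set of all pairs gives
$\mu_\pm(P)\le\sigma_\pm$, and so $d\le2\sigma_\pm+2$.

\end{document}
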